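\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Undecidability of coloring problems for the plane with forbidden distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D_1,\dots,D_r$ be finite sets of positive numbers. We prove that no
algorithm decides whether the plane can be colored with $r$ colors so that no
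two points of the $i$th color have their distance in $D_i$. The problem is also
undecidable if only the unit distance is restricted, but we may prescribe which
pairs of colors occur at that distance. It follows that there is no computable
bound on the size of the smallest configuration that cannot be colored.
\end{abstract}

\section{Introduction and main results}

The {\it chromatic number of the plane} is the least number of colors with which
$\R^2$ can be colored so that points at distance one have different colors. The
Hadwiger--Nelson problem asks for its value. Seven colors are enough, four are
not \cite{G}, and according to the recent preprint \cite{O} five are not enough
either. The book \cite{So} gives an account of the subject.

If each color is given its own list of forbidden distances, we arrive at the
following notion.

\begin{defin}
A {\it distance system} is a sequence $\DD=(D_1,\dots,D_r)$ of finite sets
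consisting of square roots of positive integers. A map $c\colon X\to\{1,\dots,r\}$,
where $X\subset\R^2$, is a {\it $\DD$-coloring} of $X$ if $c(x)=c(y)=i$ implies
$|x-y|\notin D_i$. The system is {\it colorable} if $\R^2$ has a $\DD$-coloring.
\end{defin}

Square roots of integers are used only to give the systems a finite description.
Colorings of this kind have been studied mainly in two situations:
\begin{itemize}
\item all colors have the same list, as in the Hadwiger--Nelson problem and its
versions with several distances \cite{Bu}, \cite{D};
\item each color has one forbidden distance, which depends on the color, as in
the six-colorings of Stechkin (see \cite{R}), Soifer \cite{So}, and Mundinger,
Pokutta, Spiegel and Zimmer \cite{MPSZ}.
\end{itemize}

We consider the question whether problems of this kind can be solved by an
algorithm. If a system is not colorable, then a finite configuration shows this,
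and a search will find one. The colorings in the six-color constructions above
are periodic, and one might hope that colorability can always be confirmed by a
search as well. For infinitely many colors there is a very general positive
result: J.H. Schmerl \cite{Sch} proved that, for each infinite cardinal $\kappa$,
it is decidable whether an algebraic hypergraph is $\kappa$-colorable.

For finitely many colors, undecidability is known when the constraints are
attached to a lattice. S.A. Burr \cite{Bur} proved it for colorings of doubly
periodic graphs, and S. Gao, S. Jackson, E. Krohne and B. Seward
\cite[Theorem 8.13]{GJKS} proved it for continuous homomorphisms from the free
part of the shift on $\Z^2$ to a finite graph. These results do not apply to
distance systems. A forbidden distance is forbidden at every point and in every
direction, so no lattice is given in advance, and it only relates points of the
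same color. As far as we know, the decision problem for such colorings of the
plane has been open. We answer it in the negative.

\begin{theorem}\label{t1}
There is no algorithm that decides whether a given distance system is colorable.
\end{theorem}

The proof is a reduction from the domino problem. Throughout the paper
$\Lambda=\Z e_1+\Z e_2$ is the triangular lattice, where $e_1=(1,0)$ and
$e_2=(1/2,\sqrt3/2)$.

\begin{defin}
A {\it Wang system} consists of a nonempty finite set $T$ of tiles and two
relations $H_1,H_2\subset T\times T$. A {\it tiling} is a map
$\tau\colon\Lambda\to T$ such that $(\tau(\lambda),\tau(\lambda+e_i))\in H_i$ for
all $\lambda\in\Lambda$ and $i=1,2$.
\end{defin}

Only the group structure of $\Lambda\cong\Z^2$ is involved here. By R. Berger's
theorem \cite{Be}, one can compute from each Turing machine a Wang system that
has a tiling if and only if the machine never halts. What we actually prove is
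the next statement.

\begin{theorem}\label{t2}
From each Wang system one can compute a distance system $\DD$ for which the
following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The Wang system has a tiling.
\item $\R^2$ has a $\DD$-coloring with Borel color classes.
\item $\R^2$ has a $\DD$-coloring.
\item $\Z^2$ has a $\DD$-coloring.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof of Theorem \ref{t1}.} By Berger's theorem and the equivalence
of (i) and (iii), an algorithm for colorability would solve the halting problem.
\epf

A single distance is enough if different colors may also be restricted. For a
finite simple graph $H$, an {\it $H$-coloring} of the plane is a map
$h\colon\R^2\to V(H)$ such that $h(x)$ and $h(y)$ are adjacent whenever
$|x-y|=1$. The Hadwiger--Nelson problem is the case of complete graphs.

\begin{theorem}\label{t3}
There is no algorithm that decides, for a given finite graph $H$, whether the
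plane has an $H$-coloring. This remains true if $H$ is required to have chromatic
number at most seven.
\end{theorem}

\begin{remark}
By (ii), Theorem \ref{t1} also holds for measurable colorings. Our construction
does need different lists for different colors, and the number of colors depends
on the Wang system. We do not settle the case $D_1=\dots=D_r$, that is, the
computability of the ordinary chromatic number of the plane with finitely many
forbidden distances. Nor do the theorems say whether the chromatic number of the
plane is six or seven.
\end{remark}

\subsection*{The structure of the paper}
Section 2 contains some consequences of the theorems. Sections 3 and 4 prepare
the two tools of the main proof: a sharp local bound for the area that one color
can occupy, and a way to store a tiling in small displacements of lattice points.
Theorem \ref{t2} is proved in Section 5, and Theorem \ref{t3} in Section 6.

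\section{Applications to finite configurations and to provability}

By compactness \cite{BE}, if $\DD$ is not colorable, then some finite subset of
the plane has no $\DD$-coloring. Let $n(\DD)$ be the least size of such a set.
For given $n$ and $\DD$, the statement that every set of at most $n$ points has a
$\DD$-coloring is a first order sentence about the ordered field of reals. Such
sentences are decidable by Tarski's theorem \cite{T}. Hence the systems that are
not colorable can be listed by an algorithm, and Theorem \ref{t2} gives the exact
complexity of the problem.

\begin{corollary}
The set of colorable distance systems is $\Pi^0_1$-complete.
\end{corollary}

\begin{corollary}
There is no computable function $f$ on the distance systems such that
$n(\DD)\le f(\DD)$ whenever $\DD$ is not colorable.
\end{corollary}

\pf
With such an $f$ we could decide colorability by applying Tarski's procedure to
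sets of at most $f(\DD)$ points.
\epf

\begin{corollary}
If ZFC is consistent, then there is a colorable distance system whose
colorability cannot be proved in ZFC.
\end{corollary}

\pf
If $\DD$ is not colorable, then ZFC proves this, by the finite computation
described above. By consistency it then does not prove that $\DD$ is colorable.
If every colorable system were provably colorable, a search through all proofs
would therefore decide colorability.
\epf

Theorem \ref{t3} has the same three consequences for $H$-colorings, with the same
proofs.

\section{Sets with nearly integral squared distances}

The lattice $\Lambda$ has covolume $A=\sqrt3/2$, and the numbers $|\lambda|^2$
and $2\ip\lambda\mu$ are integers for $\lambda,\mu\in\Lambda$. We write $B(z,R)$
for the closed disc of center $z$ and radius $R$. All constants implied by the
$O$-notation are absolute.

Fix a $C^\infty$ function $\psi\colon\R^2\to[0,1]$ that equals $1$ on $B(0,1/2)$
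and vanishes outside $B(0,1)$. For $R\ge1$ and $z\in\R^2$ put
$$\psi_z(x)=\psi\big((x-z)/R\big),\qquad I=\frac1A\int\psi_z .$$
Then $R^2/2\le I\le4R^2$, and $\psi_z$ has Lipschitz constant $O(1/R)$. The
Fourier transform of $\psi$ decreases faster than any power. So Poisson summation
gives
\begin{equation}\label{poisson}
\sum_{x\in L}\psi_z(x)=I+O(R^{-11})
\end{equation}
uniformly for all isometric copies $L$ of $\Lambda$.

\begin{lemma}\label{l1}
There is an absolute constant $C_0$ with the following property. Let $R\ge C_0$
and $0<\eta\le1/(C_0R^2)$, and put $\varepsilon_0=C_0(R^{-11}+\eta R^2)$. Suppose
that $P\subset B(z,R+1)$, and that the squared distance of any two distinct
points of $P$ is within $\eta$ of a positive integer. Then
$$\sum_{x\in P}\psi_z(x)\le I+\varepsilon_0 .$$
If this sum exceeds $I-1+\varepsilon_0$, then there are an isometric copy $L$ of
$\Lambda$ and an injection $\ell\colon P\to L$ such that
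\begin{equation}\label{full}
|x-\ell(x)|\le C_0\eta R\quad(x\in P),\qquad L\cap B(z,R/2)\subset\ell(P).
\end{equation}
\end{lemma}

\pf
We may assume $\eta\le10^{-3}$. The points of $P$ are more than $0.99$ apart, so
$|P|=O(R^2)$. Call two distinct points of $P$ neighbors if their squared distance
is at most $1+\eta$. For other pairs it is at least $2-\eta$.

Suppose first that no three points are mutual neighbors. By the cosine rule, two
neighbors of a point $x$ are then seen from $x$ at an angle larger than
$72^\circ$. Thus $x$ has at most four neighbors. Let $V_x$ be the set of points
of $B(x,0.7)$ that are closer to $x$ than to any other point of $P$. Only the
neighbors of $x$ cut anything off this disc, because the other points are farther
than $1.4$ from $x$. Each neighbor cuts off a segment whose chord is at distance
at least $0.49$ from $x$, and such a segment has area less than $0.145$. The area
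of $V_x$ is therefore at least $0.49\pi-0.58>0.95$. As the sets $V_x$ are
disjoint,
$$\sum_{x\in P}\psi_z(x)\le\frac1{0.95}\int\psi_z+O(R)\le0.92\,I+O(R)\le I-1,$$
provided that $C_0$ is large. Both assertions hold in this case.

Now let $x_0,x_1,x_2$ be mutual neighbors. Choose orthonormal coordinates in
which $x_0=0$ and $|x_i-e_i|=O(\eta)$ for $i=1,2$, and let $L$ be the lattice
$\Lambda$ of these coordinates. For $x\in P$ we have $|x|\le3R$ and
$$2\ip x{e_i}=|x|^2+|x_i|^2-|x-x_i|^2+O(\eta R)=m_i+O(\eta R)$$
with integers $m_1,m_2$. Consequently $x$ is within $O(\eta R)$ of the point
$$\ell(x)=\frac{2m_1-m_2}3\,e_1+\frac{2m_2-m_1}3\,e_2,\qquad\text{for which}\quad
|\ell(x)|^2=\frac{m_1^2-m_1m_2+m_2^2}3 .$$
The last number differs from $|x|^2$, and hence from an integer, by
$O(\eta R^2)$. For large $C_0$ this error is less than $1/3$. So $3$ divides
$m_1^2-m_1m_2+m_2^2$, which is congruent to $(m_1+m_2)^2$ modulo $3$. It follows
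that $3\mid m_1+m_2$ and $\ell(x)\in L$. The map $\ell$ is injective, since it
moves every point by less than $0.1$.

Let $v$ be the number of points of $L\cap B(z,R/2)$ outside $\ell(P)$. At each of
them $\psi_z=1$. Hence \eqref{poisson} gives
$$\sum_{x\in P}\psi_z(x)\le\sum_{x\in P}\psi_z(\ell(x))+O(\eta R^2)
\le I-v+O(R^{-11}+\eta R^2),$$
and both assertions follow.
\epf

We apply this to sets made of small clusters. Bounding the density of such a set
by the isodiametric inequality is a familiar device; see \cite{KMOR}.

A distance $d>0$ will be called {\it $(\delta,\eta)$-regular} if $d\le\delta$, or
if $d^2$ is within $\eta$ of a positive integer. Let $R$ and $\eta$ be as in
Lemma \ref{l1}, and let $\delta,\gamma>0$ satisfy $\delta+2\gamma\le\eta$.
Suppose that $X\subset\gamma\Z^2$, and that all distances in $X$ belonging to
$(0,3R]$ are $(\delta,\eta)$-regular. Then $|x-y|\le\delta$ is an equivalence
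relation on $X$. Its classes are the {\it clusters} of $X$. Choose a set $P$
containing one point of each cluster. We say that $X$ is {\it full at $z$} if
\eqref{full} holds for the set $P\cap B(z,R+1)$ with some $L$ and some injection
$\ell$. Finally, let $X^*$ be the union of the closed axis-parallel squares of
side $\gamma$ centered at the points of $X$.

\begin{lemma}\label{l2}
There is an absolute constant $C_1$ such that, with
$$\alpha=\frac\pi4(\delta+2\gamma)^2\quad\text{and}\quad
\varepsilon(\eta)=C_1(R^{-11}+\eta R^2),$$
we have $\int_{X^*}\psi_z\le\alpha\,(I+\varepsilon(\eta))$ for every $z$. If $X$
is not full at $z$, then $\int_{X^*}\psi_z\le\alpha\,(I-1+\varepsilon(\eta))$.
\end{lemma}

\pf
The squares belonging to the cluster of $x\in P$ form a set of diameter at most
$\delta+2\gamma$. By the isodiametric inequality its area is at most $\alpha$. On
this set $\psi_z\le\psi_z(x)+O(\eta/R)$, and $\psi_z$ vanishes there unless
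$x\in B(z,R+1)$. Therefore
$$\int_{X^*}\psi_z\le\alpha\Big(\sum_{x\in P\cap B(z,R+1)}\psi_z(x)+O(\eta R)\Big),$$
and Lemma \ref{l1} applies to $P\cap B(z,R+1)$.
\epf

\section{Recovering a tiling from distances}

Fix a Wang system $(T,H_1,H_2)$. A {\it symbol} is a pair $a=(p_a,t_a)$
consisting of a {\it position} $p_a\in\Lambda/7\Lambda$ and a tile $t_a\in T$.
There are $M=49|T|$ symbols, and we identify them with the numbers $1,\dots,M$.
We shall often use that two vectors of $\Lambda$ are equal if they are congruent
modulo $7\Lambda$ and their distance is less than $7$.

An unordered pair $ab$ of symbols is a {\it link} if the following hold.
\begin{itemize}
\item The class $p_b-p_a$ contains a vector $\mu_{ab}$ of length $1$ or $\sqrt3$.
This vector is unique, and $\mu_{ba}=-\mu_{ab}$.
\item If $\mu_{ab}=e_i$, then $(t_a,t_b)\in H_i$. If $\mu_{ba}=e_i$, then
$(t_b,t_a)\in H_i$.
\end{itemize}
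The link is {\it short} or {\it long} according as $|\mu_{ab}|$ is $1$ or
$\sqrt3$. Put
$$w_a=100^{2a}e_1+100^{2a+1}e_2,\qquad E(ab)=2\ip{w_b-w_a}{\mu_{ab}}.$$
The integer $E(ab)$ does not depend on the order of $a$ and $b$. It is the first
order change in the squared length of $\mu_{ab}$ when its endpoints move with
velocities $w_a$ and $w_b$.

The next lemma says that the relation satisfied by the six distances of a rhombus
occurs among these numbers only for the obvious reason. The principle that generic
unlabeled distances can be sorted out by the relations between them is due to
M. Boutin and G. Kemper \cite{BK}.

\begin{lemma}\label{l3}
Let $f_1,\dots,f_5$ be short links, not necessarily distinct, and let $f_6$ be a
long link. Suppose that
\begin{equation}\label{rel}
E(f_1)+E(f_2)+E(f_3)+E(f_4)=E(f_5)+E(f_6).
\end{equation}
Then there are symbols $a,b,c,d$ such that
$$f_6=ab,\qquad f_5=cd,\qquad\{f_1,f_2,f_3,f_4\}=\{ac,ad,bc,bd\},$$
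and $\mu_{ab}=\mu_{ac}+\mu_{ad}$. In particular, the positions of $a,c,d$ and of
$b,c,d$ form the two unit triangles on either side of the edge $p_cp_d$ of the
torus $\R^2/7\Lambda$.
\end{lemma}

\pf
Put $\sigma_j=1$ for $j\le4$ and $\sigma_5=\sigma_6=-1$. For a symbol $u$, let
$F_u$ be the sum of the vectors $\sigma_j\mu_{uv}$ over those $j$ for which $f_j$
has the form $uv$. Then \eqref{rel} states that
$$\sum_{u=1}^M\big(2\ip{e_1}{F_u}\,100^{2u}+2\ip{e_2}{F_u}\,100^{2u+1}\big)=0 .$$
The coefficients are integers of absolute value less than $14$, so all of them
vanish. Thus $F_u=0$ for every $u$.

Write $f_6=ab$. Since $F_a=0$ and $|\mu_{ab}|=\sqrt3$, at least two of the terms
$f_1,\dots,f_5$ contain $a$. Likewise at least two contain $b$, and none contains
both. By symmetry we may assume that exactly two contain $a$, say $ac$ and $ad$.
The vectors $\mu_{ac}$ and $\mu_{ad}$ are not parallel, since $\mu_{ab}$ is a
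signed sum of them. In particular $c\ne d$.

If $cb$ is a short link, then $\mu_{ac}+\mu_{cb}=\mu_{ab}$, so $\mu_{cb}$ is not
parallel to $\mu_{ac}$. Hence $F_c=0$ implies that one of the five terms contains
$c$ but neither $a$ nor $b$. The same is true for $d$. At most one term avoids
both $a$ and $b$, so this term is $cd$.

Now $\mu_{ac}+\mu_{cd}=\mu_{ad}$, so $\mu_{cd}$ is not parallel to $\mu_{ac}$.
Therefore $F_c=0$ requires a third term containing $c$, and this can only be
$bc$. In the same way $bd$ is a term. We have found all five terms. A vector of
length $\sqrt3$ is a sum of two unit vectors in only one way, up to order. Thus
$\mu_{ab}=\mu_{ac}+\mu_{ad}$ and $\mu_{ba}=\mu_{bc}+\mu_{bd}$. Finally,
$F_a=F_b=0$ shows that $ac,ad,bc,bd$ all carry the sign $+1$. Hence $f_5=cd$.
\epf

By {\it edges} and {\it triangles} we mean those of the triangulation of the
plane by unit triangles with vertex set $\Lambda$. A {\it rhombus} is the union
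of two triangles with a common edge, its short diagonal.

\begin{lemma}\label{l4}
Let $\Phi$ assign a short link to each edge. Suppose that for every rhombus, with
sides $g_1,\dots,g_4$ and short diagonal $g_5$, there is a long link $f_6$ such
that \eqref{rel} holds with $f_j=\Phi(g_j)$ for $j\le5$. Then the Wang system has
a tiling.
\end{lemma}

\pf
For an edge $g$, let $\bar g$ be the edge of the torus $\R^2/7\Lambda$ joining
the positions of the two symbols of $\Phi(g)$.

Let $g$ and $g'$ be two sides of a triangle $\Delta$. Apply Lemma \ref{l3} to the
rhombus with short diagonal $g$. It shows that $\Phi(g)$ and $\Phi(g')$ have
exactly one common symbol, and that their vectors leaving this symbol enclose an
angle of $60^\circ$. Three vectors in the plane cannot pairwise enclose this
angle. So the three links assigned to the sides of $\Delta$ have no common symbol,
and therefore they are the three pairs in a set of three symbols. The positions of
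these symbols span a triangle $\bar\Delta$ of the torus. If $\Delta$ and $\Delta'$
share the edge $g$ then, again by Lemma \ref{l3}, the triangles $\bar\Delta$ and
$\bar\Delta'$ lie on opposite sides of $\bar g$.

Fix $\lambda\in\Lambda$, and let $g_1,\dots,g_6$ be the edges at $\lambda$ in
cyclic order. The images of the six triangles around $\lambda$ form a closed walk
in the dual graph of the triangulated torus. It crosses $\bar g_1,\dots,\bar g_6$,
and cyclically consecutive ones among these edges are different. Its length is
$6/\sqrt3<7$, so it lifts to a closed walk without backtracking in the hexagonal
lattice. Such a walk of six steps goes around one hexagon. Hence
$\bar g_1,\dots,\bar g_6$ are the six edges at one vertex $p$ of the torus.

Each link $\Phi(g_j)$ contains exactly one symbol of position $p$. The common
symbol of two consecutive links also has position $p$. It follows that all six
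links contain the same symbol, which we call $\phi(\lambda)$. If
$\lambda,\lambda',\lambda''$ are the vertices of a triangle, then $\phi(\lambda)$
is the common symbol of $\Phi(\lambda\lambda')$ and $\Phi(\lambda\lambda'')$, and
similarly for the other vertices. Therefore
$\Phi(\lambda\lambda')=\phi(\lambda)\phi(\lambda')$ for every edge
$\lambda\lambda'$.

Extend $\lambda\mapsto p_{\phi(\lambda)}$ affinely over the triangles, and lift
the resulting map to a map $\iota\colon\R^2\to\R^2$. It is an isometry on every
rhombus. So it is an isometry of the plane, and it maps $\Lambda$ onto $\Lambda$.
Put $\tau(\iota(\lambda))=t_{\phi(\lambda)}$. If
$\iota(\lambda')=\iota(\lambda)+e_i$, then $\phi(\lambda)\phi(\lambda')$ is a link
with vector $e_i$, and thus $(t_{\phi(\lambda)},t_{\phi(\lambda')})\in H_i$. Hence
$\tau$ is a tiling.
\epf

\section{Proof of Theorem \ref{t2}}

\subsection*{The structure of the proof}
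Every color will be allowed to occupy about one small disc per fundamental domain
of $\Lambda$. The discs have many different sizes, and their total area only just
exceeds the area of the fundamental domain. The first $M$ colors have equal
discs, which are much larger than the others. These colors may exchange their
places from one lattice point to the next, and the place of color $1$ records a
symbol.

In an arbitrary coloring the total surplus of area is too small, by Lemma
\ref{l2}, to make up for even one missing cluster of color $1$. So the clusters
of that color form a complete, slightly distorted triangular lattice. Its short
distances then yield a tiling by Lemma \ref{l4}.

\subsection*{The distance system}
Put $K=100^{2M+2}$, so that $|w_a|\le K$ for every symbol $a$. Let
$$R=C_2MK^2,\qquad s=R^{-5},\qquad \eta=21KR^{-4},\qquad \eta'=R^{-13},$$
where $C_2$ is a large absolute integer constant. The estimates below hold as
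soon as $C_2$ is large enough, independently of the Wang system. In particular,
both $\eta$ and $\eta'$ are at most $1/(C_0R^2)$.

For $a=1,\dots,M$ let $B_a$ be the open disc with center $sw_a$ and diameter
$\delta_a=s/1000$. These discs are disjoint and lie in the interior of the
parallelogram $Q=\{xe_1+ye_2\colon|x|,|y|\le1/2\}$, which has area $A$.

By Vitali's covering theorem, a set in the plane can be covered by countably many
arbitrarily small discs whose total area exceeds its outer measure by as little
as we wish. The set $Q\setminus(B_1\cup\dots\cup B_M)$ is compact. So it has a
finite cover by open discs $B_{M+1},\dots,B_r$, with rational centers and rational
diameters $\delta_i\le R^{-15}$, and there is a rational number
$0<\gamma\le R^{-15}/2$, such that
\begin{equation}\label{area}
\sum_{i=1}^r\alpha_i<A+R^{-13},\qquad\text{where}\quad
\alpha_i=\frac\pi4(\delta_i+2\gamma)^2 .
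\end{equation}
We can find such data by a search. Indeed, the covering property is decidable by
Tarski's theorem, and the strict inequality \eqref{area} can be confirmed by
computing its two sides with enough precision.

Put $\eta_i=\eta$ for $i\le M$ and $\eta_i=\eta'$ for $i>M$. Then
$\delta_i+2\gamma\le\eta_i$ for all $i$. A distance $d\in(0,3R]$ is {\it allowed
for color $i$} if it is $(\delta_i,\eta_i)$-regular and, in the case $i=1$, it
also satisfies the following condition:
\begin{equation}\label{code}
\begin{split}
&\text{if $k\in\{1,3\}$ and $|d^2-k|\le\eta$, then there is a link $ab$}\\
&\text{with $|\mu_{ab}|^2=k$ and $|d^2-k-sE(ab)|\le s/100$.}
\end{split}
\end{equation}
Let $D_i$ consist of the numbers $\sqrt n\le3R/\gamma$, with $n$ a positive
integer, for which $\gamma\sqrt n$ is not allowed for color $i$. Each of these
conditions is an inequality between rational numbers, so $\DD=(D_1,\dots,D_r)$ is
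computable from the Wang system.

From now on we scale the plane by $\gamma$. Thus color $i$ has to avoid
$\gamma D_i$, and (iv) concerns $\gamma\Z^2$. The implications
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial.

\subsection*{From a tiling to a coloring}
Let $\tau$ be a tiling, and let $a(\lambda)$ be the symbol
$(\lambda+7\Lambda,\tau(\lambda))$. For $\lambda\in\Lambda$ and $1\le i\le M$, give
color $i$ to the disc $\lambda+B_{a(\lambda)+i-1}$, the index being taken modulo
$M$. This colors $\Lambda+(B_1\cup\dots\cup B_M)$. Every other point receives the
least $i>M$ such that the point belongs to $\Lambda+B_i$. The color classes are
Borel sets.

Let $x$ and $y$ have color $i$, and suppose that $d=|x-y|\in(0,3R]$. They lie in
discs attached to lattice points $\lambda$ and $\lambda+\mu$. If $\mu=0$, then
$d\le\delta_i$. Otherwise $d$ differs from $|\mu|$ by at most $3Ks$ if $i\le M$,
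and by at most $R^{-15}$ if $i>M$. As $d+|\mu|\le7R$, in both cases $d^2$ is
within $\eta_i$ of the positive integer $|\mu|^2$. So $d$ is
$(\delta_i,\eta_i)$-regular.

It remains to check \eqref{code} for $i=1$. If $|d^2-k|\le\eta$ with
$k\in\{1,3\}$, then $|\mu|^2=k$. Since $\tau$ is a tiling, the symbols
$a=a(\lambda)$ and $b=a(\lambda+\mu)$ form a link with $\mu_{ab}=\mu$. We have
$y-x=\mu+s(w_b-w_a)+v$ with $|v|\le s/1000$, and therefore
$$|d^2-k-sE(ab)|\le2\sqrt3\,s/1000+9K^2s^2\le s/100 .$$
This proves (i)$\Rightarrow$(ii).

\subsection*{Conclusion of the proof of Theorem \ref{t2}}
Assume (iv), and let $X_1,\dots,X_r\subset\gamma\Z^2$ be the color classes. All
distances in $X_i$ belonging to $(0,3R]$ are allowed for color $i$. So Lemma
\ref{l2} applies to each class.

We claim that $X_1$ is full at every point $z$. Suppose that it is not full at
some $z$. The sets $X_i^*$ cover the plane. Also $\alpha_1=\dots=\alpha_M$, and
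$\sum_i\alpha_i<1$ by \eqref{area}. Hence
$$AI=\int\psi_z\le\sum_{i=1}^r\int_{X_i^*}\psi_z
\le I\sum_{i=1}^r\alpha_i+M\alpha_1\,\varepsilon(\eta)+\varepsilon(\eta')-\alpha_1 .$$
Here $M\varepsilon(\eta)\le22C_1MKR^{-2}\le1/2$ and
$\varepsilon(\eta')=2C_1R^{-11}$. Using \eqref{area} and $I\le4R^2$ we obtain
$$\alpha_1/2\le(4+2C_1)R^{-11}.$$
But $\alpha_1\ge\frac\pi4\,10^{-6}R^{-10}$, which is a contradiction for large
$C_2$. The claim follows.

Let $P$ be the chosen set of representatives of the clusters of $X_1$. It is
nonempty by the claim. Join two points of $P$ if their distance is less than
$1.1$. Put $\xi=C_0\eta R=21C_0KR^{-3}$. For large $C_2$ we have
$$\xi<0.01\qquad\text{and}\qquad16\,\xi^2\le s/100 .$$
Let $x\in P$. As $X_1$ is full at $x$, the points of $P$ near $x$ correspond
bijectively to the nearby points of a copy $L$ of $\Lambda$, each lying within
$\xi$ of its partner. Two of them are joined exactly when their partners are at
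distance one. So the neighbors of $x$ induce a cycle of length six.

Fill in each triangle of this graph with a unit equilateral triangle. Each
component of the result is a complete flat surface. Its universal cover is the
Euclidean plane, triangulated as by $\Lambda$. We obtain a map
$\theta\colon\Lambda\to P$ that takes the six neighbors of each
$\lambda\in\Lambda$ bijectively onto the neighbors of $\theta(\lambda)$.

For each edge $g=\lambda\lambda'$, the number
$|\theta(\lambda)-\theta(\lambda')|^2$ is within $\eta$ of $1$. By \eqref{code} we
can choose a short link $\Phi(g)$ with
$$\big|\,|\theta(\lambda)-\theta(\lambda')|^2-1-sE(\Phi(g))\,\big|\le s/100 .$$

Consider a rhombus of $\Lambda$. Let $x_1,x_2,x_3,x_4$ be the images of its
vertices in cyclic order, where $x_1x_3$ corresponds to the short diagonal. Then
$x_2$ and $x_4$ are the two common neighbors of $x_1$ and $x_3$. By fullness at
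$x_1$, the four points are within $\xi$ of the vertices of a rhombus of some copy
of $\Lambda$. It follows that $|x_1-x_2+x_3-x_4|\le4\xi$. It also follows that
$|x_2-x_4|^2$ is within $0.1$ of $3$, and therefore within $\eta$ of $3$. By
\eqref{code} there is a long link $f_6$ such that $|x_2-x_4|^2$ is within $s/100$
of $3+sE(f_6)$.

Now use the identity
$$\sum_{j=1}^4|x_j-x_{j+1}|^2-|x_1-x_3|^2-|x_2-x_4|^2=|x_1-x_2+x_3-x_4|^2,$$
where $x_5=x_1$. Its right hand side is at most $s/100$. Let $f_1,\dots,f_4$ be
the links assigned to the sides of the rhombus, and $f_5$ the link assigned to its
short diagonal. Substituting the six approximations and dividing by $s$, we find
that the integer
$$E(f_1)+E(f_2)+E(f_3)+E(f_4)-E(f_5)-E(f_6)$$
has absolute value at most $7/100$. So it is zero. Thus $\Phi$ satisfies the
hypothesis of Lemma \ref{l4}, and the Wang system has a tiling. This proves
(iv)$\Rightarrow$(i).
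\epf

\section{Proof of Theorem \ref{t3}}

\subsection*{The idea of the proof}
A color will record an approximate position on a torus, together with a small
patch of a tiling. Unit distances force the positions to vary almost
isometrically, so the patches fit together. To prevent folding we use the
seven-point spindle, in the manner of F.S. Beckman and D.A. Quarles \cite{BQ}.

\medskip
Let a Wang system be given. Divide the plane into half-open squares of side $10$,
called {\it blocks}. In this section a tiling assigns tiles to the blocks, with
$H_1$ governing horizontal neighbors and $H_2$ vertical ones. Subdivide the blocks
into half-open {\it pixels} of side $\gamma$, where $1/\gamma$ is a large absolute
integer constant. Blocks and pixels project to the torus
$\mathbb T=\R^2/100\Z^2$.

A vertex of $H$ is a pair $(q,\pi)$. Here $q$ is a pixel of $\mathbb T$, and $\pi$
assigns tiles, in accordance with $H_1$ and $H_2$, to the $3\times3$ array of
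blocks centered at the block containing $q$. Two vertices $(q,\pi)$ and
$(q',\pi')$ are adjacent if the distance of the centers of $q$ and $q'$ is within
$2\gamma$ of $1$, and $\pi$ and $\pi'$ agree wherever both are defined. The graph
$H$ is computable from the Wang system.

Given a tiling, assign to each point its pixel and the part of the tiling that
surrounds its block. This is an $H$-coloring.

Conversely, let an $H$-coloring be given, and let $F(x)\in\mathbb T$ be the center
of the pixel in the color of $x$. We write $\approx$ for equality up to an error
that tends to zero uniformly with $\gamma$. If $|x-y|=1$, then $F(x)$ and $F(y)$
are at distance $\approx1$.

If $|x-y|=\sqrt3$, then $x$ and $y$ are the apexes of two unit triangles with a
common side. So the distance of $F(x)$ and $F(y)$ is $\approx0$ or
$\approx\sqrt3$. Suppose that it is $\approx0$, and choose $y'$ with
$|x-y'|=\sqrt3$ and $|y-y'|=1$. Then $F(x)$ and $F(y')$ are at distance
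$\approx1$, whereas their distance must be $\approx0$ or $\approx\sqrt3$. For
small $\gamma$ this is impossible. Consequently $F$ takes the two triangles of
each rhombus of $\Lambda$ to nearly equilateral triangles on opposite sides of
their common edge.

Extend $F|_\Lambda$ affinely over the triangles, and lift the extension to a map
$\widetilde F\colon\R^2\to\R^2$. At each vertex the six image angles have the same
orientation and are $\approx60^\circ$, so they add up to $360^\circ$. If each
triangle is given the metric of its image, then the domain becomes a complete flat
surface and $\widetilde F$ a local isometry. Hence $\widetilde F$ is a covering
map of the plane, and so a homeomorphism.

The image triangles therefore triangulate the plane, and their edges are shorter
than $1.1$. Each vertex of this triangulation carries an assignment of tiles to
the $3\times3$ array of blocks around it. The assignments of adjacent vertices
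agree on common blocks.

For a block $b$, choose a triangle containing the center of $b$. Let $\tau(b)$ be
the tile that the vertices of this triangle assign to $b$. Suppose that $b$ and
$b'$ share a side. The triangles that meet the segment between their centers have
all their vertices in $b\cup b'$, and their edges form a connected graph. Each of
these vertices assigns tiles to both $b$ and $b'$, so all of them assign
$\tau(b)$ and $\tau(b')$. These two tiles occur together in one assignment, and
hence they match. Thus $\tau$ is a tiling, and the first statement of the theorem
follows from Berger's theorem.

For the second statement, replace $H$ by the categorical product $H\times K_7$,
whose chromatic number is at most seven. Since the plane has a $K_7$-coloring, it
has an $(H\times K_7)$-coloring if and only if it has an $H$-coloring.
\epf

\begin{thebibliography}{99}

\bibitem{BQ} F.S. Beckman and D.A. Quarles, On isometries of Euclidean spaces,
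{\it Proc. Amer. Math. Soc.} {\bf 4} (1953), 810--815.

\bibitem{Be} R. Berger, The undecidability of the domino problem,
{\it Mem. Amer. Math. Soc.} {\bf 66} (1966).

\bibitem{BK} M. Boutin and G. Kemper, On reconstructing $n$-point configurations
from the distribution of distances or areas, {\it Adv. in Appl. Math.} {\bf 32}
(2004), 709--735.

\bibitem{BE} N.G. de Bruijn and P. Erd\H os, A colour problem for infinite graphs
and a problem in the theory of relations, {\it Indag. Math.} {\bf 13} (1951),
369--373.

\bibitem{Bu} B. Bukh, Measurable sets with excluded distances,
{\it Geom. Funct. Anal.} {\bf 18} (2008), 668--697.

\bibitem{Bur} S.A. Burr, Some undecidable problems involving the edge-coloring
and vertex-coloring of graphs, {\it Discrete Math.} {\bf 50} (1984), 171--177.

\bibitem{D} J. Davies, Odd distances in colourings of the plane,
{\it Geom. Funct. Anal.} {\bf 34} (2024), 19--31.

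\bibitem{GJKS} S. Gao, S. Jackson, E. Krohne and B. Seward, Continuous
combinatorics of abelian group actions, arXiv:1803.03872.

\bibitem{G} A.D.N.J. de Grey, The chromatic number of the plane is at least 5,
{\it Geombinatorics} {\bf 28} (2018), 18--31.

\bibitem{KMOR} T. Keleti, M. Matolcsi, F.M. de Oliveira Filho and I.Z. Ruzsa,
Better bounds for planar sets avoiding unit distances,
{\it Discrete Comput. Geom.} {\bf 55} (2016), 642--661.

\bibitem{MPSZ} K. Mundinger, S. Pokutta, C. Spiegel and M. Zimmer, Extending the
continuum of six-colorings, arXiv:2404.05509.

\bibitem{O} OpenAI, The Euclidean plane is not five-colorable, preprint,
September 23, 2026.

\bibitem{R} D.E. Raiskii, Realization of all distances in a decomposition of the
space $\R^n$ into $n+1$ parts, {\it Math. Notes} {\bf 7} (1970), 194--196.

\bibitem{Sch} J.H. Schmerl, Deciding the chromatic numbers of algebraic
hypergraphs, {\it J. Symb. Log.} {\bf 83} (2018), 128--145.

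\bibitem{So} A. Soifer, {\it The Mathematical Coloring Book.} Springer, New York,
2009.

\bibitem{T} A. Tarski, {\it A Decision Method for Elementary Algebra and
Geometry.} Second edition, University of California Press, 1951.

\end{thebibliography}
\end{document}
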